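# Equilibrium states of $C^1$ diffeomorphisms with a dominated splitting, and a sharp criterion for Bonatti–Viana maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Climenhaga, Fisher and Thompson proved that a Hölder potential for a $C^1$ Bonatti–Viana diffeomorphism has a unique equilibrium state if it satisfies an explicit inequality. We replace that inequality by a strictly weaker pressure gap. This gap is necessary and sufficient for all measures of nearly maximal free energy to approach one hyperbolic measure of index two. Under it, and still in class $C^1$, we prove the Bernoulli property, exponential decay of correlations, the central limit theorem and analyticity of the pressure. The main tool is a renewal representation of equilibrium states that applies to every $C^1$ diffeomorphism with a dominated splitting.

## 1. Results

### 1.1. Definitions

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$, with a nontrivial continuous invariant splitting $TM=E\oplus F$. Put
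$$a_n(x)=\tfrac1n\log\|Df^n|_{E_x}\|,\qquad b_n(x)=-\tfrac1n\log\|(Df^n|_{F_x})^{-1}\|.$$
We assume the splitting is *dominated*: $a_n<b_n$ everywhere for all large $n$.

For an invariant probability $\mu$, let $\lambda_E(\mu)=\inf_n\int a_n\,d\mu$ and $\lambda_F(\mu)=\sup_n\int b_n\,d\mu$. These are respectively upper and lower semicontinuous in $\mu$. Call $\mu$ **matched** if it is ergodic and $\lambda_E(\mu)<0<\lambda_F(\mu)$. Equivalently, $\mu$ is ergodic and hyperbolic with stable index $\dim E$.

For continuous $\varphi$, write $P_\varphi(\mu)=h(\mu)+\int\varphi\,d\mu$ and $P(\varphi)=\sup_\mu P_\varphi(\mu)$. A sequence of invariant measures is *maximizing* if $P_\varphi(\mu_n)\to P(\varphi)$. The **gap condition** is
$$P^\perp(\varphi):=\sup\{P_\varphi(\mu):\mu\text{ ergodic and not matched}\}<P(\varphi).\tag{G}$$
It is open in the uniform norm and is unchanged by adding a coboundary to $\varphi$.

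A system $(f,\mu)$ is *exponentially mixing* if for each Hölder exponent there are $C$ and $\tau<1$ such that, in the corresponding Hölder norm,
$$\Big|\int\phi\cdot\psi\circ f^n\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\Big|\le C\tau^n\|\phi\|\|\psi\|.$$
The central limit theorem (CLT) refers to Hölder observables, with zero variance allowed. A one-point system counts as Bernoulli.

**Bonatti–Viana maps.** Let $A\in SL(4,\mathbb Z)$ have eigenvalues $0<\lambda_1<\lambda_2<1/3<3<\lambda_3<\lambda_4$, stable and unstable planes $E^s_A,E^u_A$, and fixed points $q,q'\in\mathbb T^4$. Let $\mathcal B$ be the set of $C^1$ diffeomorphisms $g$ of $\mathbb T^4$ with the following properties, where $\varrho>0$ is a small constant depending only on $A$.

- **(B1)** $d_{C^0}(g,A)\le\varrho$.
- **(B2)** There is a dominated splitting $E^{cs}\oplus E^{cu}$ lying in the cones of slope $1/3$ about $E^s_A$ and $E^u_A$. It is tangent to invariant foliations, all of whose leaves are dense.
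- **(B3)** $Dg$ contracts $E^{cs}$ outside $B(q,\varrho)$ and expands $E^{cu}$ outside $B(q',\varrho)$.
- **(B4)** $|\det Dg|_{E^{cs}}|<1<|\det Dg|_{E^{cu}}|$ everywhere.

These are standard properties of the Bonatti–Viana construction and its $C^1$ perturbations; see [BV], [BF] and [CFT, §4]. Thus $\mathcal B$ contains the open sets $\mathcal V(f_{BV})$ studied in [CFT], once the $C^0$ size of the deformation is small in terms of $A$. A smallness assumption of this kind is also made there.

### 1.2. Previous results

Buzzi and Fisher [BF] proved uniqueness of the measure of maximal entropy for these maps. The main theorem of Climenhaga, Fisher and Thompson [CFT, Theorem 4.1] gives a unique equilibrium state for $g\in\mathcal V(f_{BV})$ and Hölder $\varphi$ when $\Phi(\varphi;g)<P(\varphi)$. The function $\Phi$ is recalled in §7.3. Call [Ca] and Wang [Wa] obtain the K-property from specification criteria of this type. Parra, Ramírez and Vivas [PRV] prove uniqueness for certain potentials of small oscillation on related partially hyperbolic maps.

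For $C^{1+\alpha}$ diffeomorphisms much more is known, through the codings of Sarig [Sa] and Ben Ovadia [BO]. Buzzi, Crovisier and Sarig prove uniqueness of hyperbolic equilibrium states within a homoclinic class [BCS1]. In [BCS2] they deduce exponential mixing, limit theorems and analyticity from strong positive recurrence, and they verify that property for the zero potential on Bonatti–Viana examples. See also [MPP] and [LY].

Those codings use Hölder continuity of $Df$. They do not apply in the $C^1$ setting of [CFT].

### 1.3. New results

**Theorem A.** *Let $g\in\mathcal B$ and let $\varphi$ be Hölder.*

1. *There is at most one matched equilibrium state. If it exists, it is Bernoulli and has full support.*
2. *If (G) holds, there is a unique equilibrium state $\mu$. It is matched, is exponentially mixing and satisfies the CLT. Every maximizing sequence converges to $\mu$. For every Hölder $\psi$, the function $t\mapsto P(\varphi+t\psi)$ is real analytic near $0$.*
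3. *Conversely, if all maximizing sequences converge to one matched measure, then (G) holds.*
4. *For $g\in\mathcal V(f_{BV})$, the inequality $\Phi(\varphi;g)<P(\varphi)$ implies (G). For each such $g$, some Lipschitz potential satisfies (G) while no potential cohomologous to it up to a constant satisfies that inequality.*

Theorem A follows from a general result. Let $W^s(x)$ and $W^u(x)$ be the sets of points whose forward, respectively backward, orbits approach that of $x$ exponentially fast. Write $\mu_1\rightsquigarrow\mu_2$ if, for all Borel sets $X_i$ with $\mu_i(X_i)=1$, there are $x_i\in X_i$ with $W^u(x_1)\cap W^s(x_2)\ne\emptyset$. Call two measures *related* if this holds in both directions. Measures that are homoclinically related in the usual sense are related.

**Theorem B.** *Let $f$ be a $C^1$ diffeomorphism with a dominated splitting, and let $\varphi$ be Hölder.*

1. *Related matched equilibrium states coincide. Every matched equilibrium state has the form $\frac1p\sum_{j=0}^{p-1}f^j_*\mu_0$, where $(f^p,\mu_0)$ is Bernoulli.*
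2. *Under (G), the set of ergodic equilibrium states is finite and nonempty, and every limit of a maximizing sequence is an equilibrium state. The systems $(f^p,\mu_0)$ can be chosen to be exponentially mixing and to satisfy the CLT.*
3. *If (G) holds and all matched measures are related, then $t\mapsto P(\varphi+t\psi)$ is real analytic near $0$ for every Hölder $\psi$.*

To my knowledge, Theorem B is new in class $C^1$, and exponential mixing for $C^1$ Bonatti–Viana maps is new even for $\varphi=0$. I know of no earlier statement of the criterion in Theorem A in any regularity, although for $C^{1+\alpha}$ maps the theory in [BCS1, BCS2] could replace §§4–6.

**Method.** We mark orbits at random, using a partition of unity in place of a Markov partition. Marked orbits break into blocks that can be concatenated freely. The variational principle then forces the blocks of an equilibrium state to be independent.

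The random radii are adapted from regenerative representations of Gibbs processes [La, Ka, CFF]. Freely concatenable words are used for shift spaces in [Cl]. Lemma 2.2 is a version of the Liao–Gan shadowing lemma [Ga], and Lemma 7.1 follows an argument of [BV]. Results related to Lemma 3.1 appear in [CLY, LMZ].

## 2. Hyperbolic estimates

Fix $\chi>0$ and $N$ with $a_N<b_N$. Write $a=a_N$, $b=b_N$, and
$$D_N=(a_N+4\chi)^++(4\chi-b_N)^+.$$
Call an invariant measure **tame** if $\int D_N\,d\mu<\chi/10$. This is an open condition.

If almost all ergodic components of $\mu$ satisfy $\lambda_E\le-4\chi$ and $\lambda_F\ge4\chi$, Kingman's theorem gives
$$\int D_N\,d\mu\to0\qquad(N\to\infty).\tag{2.1}$$
In particular, any finite set of matched measures is tame for a suitable pair $(\chi,N)$.

### Charts

Fix $0<\eta<\chi/80$ with $6\eta<\min(b-a)$. Split an orbit into pieces of length $N$ and average over the $N$ possible offsets. This gives $na_n\le S_na+C$ and $nb_n\ge S_nb-C$, where $S_n$ denotes a Birkhoff sum. Hence
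$$|v|=\sum_{n\ge0}e^{-S_na(x)-n\eta}\|Df^nv\|\quad(v\in E_x),\qquad
|v|=\sum_{n\ge0}e^{S_nb(f^{-n}x)-n\eta}\|Df^{-n}v\|\quad(v\in F_x)$$
define continuous norms. They satisfy $|Dfv|\le e^{a(x)+\eta}|v|$ on $E_x$ and $|Dfv|\ge e^{b(x)-\eta}|v|$ on $F_x$. For general $v$, set $|v|=\max(|v^E|,|v^F|)$.

By uniform continuity of $Df$ and of the splitting, there are $\zeta,\varepsilon>0$ with the following property. If $d(fx,x')\le\varepsilon$ and $|v|\le\varepsilon$, then
$$\exp_{x'}^{-1}f\exp_x(v)=J^Ev^E+J^Fv^F+\Theta(v),\tag{2.2}$$
where $J^E:E_x\to E_{x'}$ and $J^F:F_x\to F_{x'}$ are linear and
$$|J^E|\le e^{a(x)+2\eta}-2\zeta,\qquad |(J^F)^{-1}|^{-1}\ge e^{b(x)-2\eta}+2\zeta,\qquad|\Theta(v)-\Theta(0)|\le\zeta|v|.$$

Call $v$ *$F$-like* if $|v^F|\ge|v^E|$. Take $x'=fx$, so that $\Theta(0)=0$, and let $v'$ be the image of $v$ in (2.2). Then $|v'^E|\le e^{a(x)+2\eta}|v|$. Moreover,
$$v\text{ is }F\text{-like}\ \Longrightarrow\ v'\text{ is }F\text{-like and }|v'|\ge e^{b(x)-2\eta}|v|.\tag{2.3}$$

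### Labels

Choose a finite Lipschitz partition of unity $(p_i)_{i\in I}$, and put $U_i=\{p_i>0\}$. Take the sets $U_i$ nonempty and so small that $a$ and $b$ oscillate by less than $\eta$ on each, and $|\exp_x^{-1}y|\le\varepsilon$ for $x,y\in U_i$. Define
$$\alpha(i)=\sup_{U_i}a+2\eta,\qquad\beta(i)=\inf_{U_i}b-2\eta,\qquad \bar D(i)=\sup_{U_i}D_N.$$
Then
$$\alpha(i)<\beta(i),\qquad\max\{\alpha(i),-\beta(i)\}\le\bar D(i)-3\chi,\qquad \bar D(i)\le D_N+\chi/40\ \text{ on }U_i.\tag{2.4}$$

Let $\sigma$ be the shift on $I^{\mathbb Z}$. For $\omega\in I^{\mathbb Z}$ we use three terms.

- An integer interval $J$ is *light* if $\sum_{j\in J}\bar D(\omega_j)\le\chi|J|$.
- A time $t$ is a *Pliss time* if all intervals $[t,n)$ and $[n,t)$ are light.
- A radius $r\ge0$ is *admissible at $k$* if $[k-r,k+r)$ is light. When $k$ is omitted, it is $0$.

If $t$ is a Pliss time, every $r\ge|k-t|$ is admissible at $k$. Put $[\omega]_r=\bigcap_{|k|\le r}f^{-k}U_{\omega_k}$.

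**Lemma 2.1.** *If $f^kx,f^ky\in U_{\omega_k}$ for $-m\le k\le n$, then*
$$d(x,y)\le C\max\Big\{\exp\sum_{-m\le j<0}\alpha(\omega_j),\ \exp\Big(-\sum_{0\le j<n}\beta(\omega_j)\Big)\Big\}.$$
*In particular, $\operatorname{diam}[\omega]_r\le Ce^{-\chi r}$ for admissible $r$.*

*Proof.* Let $v_k=\exp_{f^kx}^{-1}f^ky$. If $v_0$ is $F$-like, iterating (2.3) bounds it by the second term. Otherwise none of $v_{-m},\dots,v_0$ is $F$-like. Then $|v_{j+1}|=|v_{j+1}^E|\le e^{\alpha(\omega_j)}|v_j|$ for $-m\le j<0$, which gives the first term. For $m=n=r$ admissible, both exponents are at most $2\chi r-3\chi r$ by (2.4). ∎

**Lemma 2.2.** *There are $C,\delta_0>0$ with the following property. Let $\mathcal T$ be a set of Pliss times of $\omega$, unbounded in both directions. Let $x_k\in U_{\omega_k}$ satisfy $x_k=fx_{k-1}$ for $k\notin\mathcal T$, and $d(x_k,fx_{k-1})\le\delta$ for $k\in\mathcal T$, where $0<\delta\le\delta_0$. Then some $y\in M$ satisfies*
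$$d(f^ky,x_k)\le C\delta e^{-\chi\operatorname{dist}(k,\mathcal T)}\qquad(k\in\mathbb Z).$$

*Proof.* For consecutive $t<t'$ in $\mathcal T$ and $t\le k\le t'$, put
$$c_k=K\delta\max\Big\{\exp\sum_{t\le j<k}\alpha(\omega_j),\ \exp\Big(-\sum_{k\le j<t'}\beta(\omega_j)\Big)\Big\}.$$
By (2.4), $c_t=c_{t'}=K\delta$, so the definition is consistent. Also
$$c_k\le K\delta e^{-\chi\operatorname{dist}(k,\mathcal T)},\qquad e^{\alpha(\omega_k)}\le c_{k+1}/c_k\le e^{\beta(\omega_k)}.$$

Apply (2.2) to the pairs $(x_k,x_{k+1})$. The term $\Theta_k(0)$ vanishes unless $k+1\in\mathcal T$. In that case it is $O(\delta)$, while $c_k\ge K\delta e^{-\max\beta}$. Choose $K$ large and then $\delta_0$ small. We obtain $c_k\le\varepsilon$, and $|\Theta_k(v)|\le2\zeta c_k$ whenever $|v|\le c_k$.

On the compact convex set $\prod_k\{v\in T_{x_k}M:|v|\le c_k\}$, define a continuous map by
$$\tilde v_{k+1}^E=J_k^Ev_k^E+\Theta_k(v_k)^E,\qquad\tilde v_k^F=(J_k^F)^{-1}\big(v_{k+1}^F-\Theta_k(v_k)^F\big).$$
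It preserves this set, because
$$|\tilde v^E_{k+1}|\le e^{\alpha(\omega_k)}c_k\le c_{k+1},\qquad|\tilde v_k^F|\le\frac{c_{k+1}+2\zeta c_k}{e^{\beta(\omega_k)}+2\zeta}\le c_k.$$
Tychonoff's theorem gives a fixed point $(v_k)$. The points $\exp_{x_k}v_k$ form the required orbit. ∎

## 3. Consequences of the gap

Entropy need not be upper semicontinuous here. However, one scale computes the entropy of all matched measures, however small their exponents are.

**Lemma 3.1.** *There is $\varepsilon_*>0$ such that $h(\mu)=h(\mu,\xi)$ for every matched $\mu$ and every finite partition $\xi$ of diameter less than $\varepsilon_*$.*

*Proof.* Fix any one choice of the charts of §2. Choose $\varepsilon_*$ so that $d(x,y)<\varepsilon_*$ implies $|\exp_x^{-1}y|\le\varepsilon$.

Consider pairs $x\ne y$ whose orbits stay $\varepsilon_*$-close at all times, and let $v_n=\exp_{f^nx}^{-1}f^ny$. Call $(x,y)$ an *$F$-pair* if every $v_n$ is $F$-like and $v_n\not\to0$ as $n\to-\infty$. Call it an *$E$-pair* if no $v_n$ is $F$-like and $v_n\not\to0$ as $n\to+\infty$.

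We claim that, for $\mu$-almost every $x$, no $y$ close enough to $x$ forms a pair of either kind with $x$.

Take a sequence of $F$-pairs whose distances tend to zero. Any limit $v$ of their normalized vectors $v_0$ has all its backward iterates $F$-like. By domination, $v\in F$. Compactness therefore gives, for each $m$, a $\delta>0$ such that every $F$-pair with $d(x,y)<\delta$ satisfies
$$d(f^{-m}x,f^{-m}y)\le2\|Df^{-m}|_{F_x}\|\,d(x,y).$$

Choose $m$ with $\int\log(2\|Df^{-m}|_F\|)\,d\mu<0$. By Birkhoff's theorem for $f^{-m}$, the products
$$\Pi_n(x)=\prod_{0\le j<n}2\|Df^{-m}|_{F_{f^{-jm}x}}\|$$
tend to zero on a set of positive measure. For $x$ in this set, an $F$-pair with $d(x,y)<\delta/\sup_{n\ge0}\Pi_n(x)$ would be backward asymptotic, by induction. This contradicts the definition. The claimed property is invariant along orbits, so by ergodicity it holds almost everywhere. The case of $E$-pairs is symmetric.

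Let $\mu_x$ be the conditional measures of $\mu$ given $\bigvee_{n\in\mathbb Z}f^n\xi$. The measure $\int\delta_x\times\mu_x\,d\mu(x)$ is $f\times f$-invariant and is carried by pairs that stay $\varepsilon_*$-close. By (2.3) and Poincaré recurrence, almost every pair off the diagonal is an $E$-pair or an $F$-pair.

Since $x\in\operatorname{supp}\mu_x$ almost surely, the claim gives $\mu_x\{x\}>0$ almost surely. By ergodicity this mass is constant. So $(f,\mu)$ is a finite-to-one extension of the factor generated by $\xi$, and the two have equal entropy. ∎

**Lemma 3.2.** *Assume (G). Every limit of a maximizing sequence is an equilibrium state. Moreover, $(\chi,N)$ can be chosen so that every invariant $\mu$ with $P_\varphi(\mu)$ close enough to $P(\varphi)$ is tame.*

*Proof.* Let $\mu_n\to\mu$ be maximizing. By (G), the total mass $m_n$ of the unmatched ergodic components of $\mu_n$ tends to zero. Choose $\xi$ as in Lemma 3.1 with $\mu(\partial\xi)=0$. Ergodic decomposition gives
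$$h(\mu_n)\le h(\mu_n,\xi)+m_nh_{\rm top}(f).$$
Thus $\limsup h(\mu_n)\le h(\mu,\xi)\le h(\mu)$, and $\mu$ is an equilibrium state.

The set $\mathcal E$ of equilibrium states is therefore nonempty and compact. Almost all ergodic components of its elements lie in $\mathcal E$ and are matched. By semicontinuity, there is $\chi>0$ with $\lambda_E\le-4\chi$ and $\lambda_F\ge4\chi$ on $\mathcal E$.

The sequence $ND_N$ is subadditive, so $\int D_{2^j}\,d\mu$ decreases with $j$. By (2.1) and Dini's theorem, it tends to zero uniformly on $\mathcal E$. For large $N=2^j$, the tame measures thus form a neighbourhood of $\mathcal E$. The first assertion completes the proof. ∎

## 4. Marked orbits

Fix the data of §2 and a Hölder potential $\varphi$, and write $P=P(\varphi)$. We assume (G) only where stated.

A *labelled orbit* is a pair $(x,\omega)$ with $f^kx\in U_{\omega_k}$ for all $k$. Put $G(x,\omega)=e^{\varphi(x)}p_{\omega_0}(x)$.

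A **weight system** for $\varphi$ is a sequence of functions $W_r(\omega)\ge0$, $r\ge0$, where $W_r$ depends only on $\omega_{[-r,r]}$. With $V_r=W_0+\dots+W_r$, we require constants $C_1$ and $\theta\in(0,1)$ such that every labelled orbit satisfies:

- **(W1)** $V_r(\omega)\le G(x,\omega)$.
- **(W2)** $G(x,\omega)-V_r(\omega)\le C_1\theta^r$ if $r$ is admissible.
- **(W3)** If $W_r(\omega)>0$, then $r$ is admissible and $p_{\omega_0}(x)>e^{-\chi r/2}$.

Such a system exists. Let $r^*$ be the largest admissible radius not exceeding $r$. When $[\omega]_r\neq\emptyset$, which is the only case used, set
$$V_r(\omega)=\Big(\inf_{[\omega]_{r^*}}p_{\omega_0}-e^{-\chi r^*/2}\Big)^+\exp\Big(\inf_{[\omega]_{r^*}}\varphi\Big).\tag{4.1}$$
This is nondecreasing in $r$. Properties (W1) and (W3) are immediate, and (W2) follows from Lemma 2.1.

In any weight system,
$$W_r\le C_1\theta^{r-1}\quad\text{if }r-1\text{ is admissible}.\tag{4.2}$$

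Let $Z$ be the space of **marked orbits** $(x,\omega,R)$. Here $(x,\omega)$ is a labelled orbit, $R\in\mathbb N_0^{\mathbb Z}$, and $W_{R_k}(\sigma^k\omega)>0$ for every $k$. The map $f\times\sigma\times\sigma$ acts on $Z$. Write $\pi(x,\omega,R)=x$ and $w=\log W_{R_0}(\omega)$.

We use the Gibbs inequality
$$\sum_i s_i\log(y_i/s_i)\le\log\sum_i y_i$$
for a probability vector $(s_i)$ and nonnegative weights $(y_i)$. Equality holds exactly when $s$ is proportional to $y$.

**Lemma 4.1.** *Let $\nu$ be an invariant probability on $Z$ for which $R_0$ is bounded. Let $\kappa\ge0$, and suppose that functions $\widetilde W_r(\omega)\ge W_r(\omega)$ satisfy $\sum_r\widetilde W_r(\omega)\le e^{\varphi(x)}(p_{\omega_0}(x)+\kappa)$ on labelled orbits. Then*
$$h(\nu)+\int\log\widetilde W_{R_0}\,d\nu\le P_\varphi(\pi_*\nu)+\kappa|I|.$$
*In particular, $h(\nu)+\int w\,d\nu\le P_\varphi(\pi_*\nu)$.*

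*Proof.* We have $h(\nu)\le h(\pi_*\nu)+H(\omega_0\mid x)+H(R_0\mid x,\omega)$. The Gibbs inequality gives
$$H(R_0\mid x,\omega)+\int\log\widetilde W_{R_0}\,d\nu\le\int\big(\varphi+\log(p_{\omega_0}+\kappa)\big)\,d\nu$$
and
$$H(\omega_0\mid x)+\int\log(p_{\omega_0}+\kappa)\,d\nu\le\log(1+\kappa|I|).$$
Add the three inequalities. ∎

A tame ergodic measure $\mu$ has a **canonical lift** $\hat\mu$ to $Z$, defined in three steps.

1. Choose $x$ with law $\mu$.
2. Given $x$, choose the $\omega_k$ independently, with laws $(p_i(f^kx))_i$.
3. Given $(x,\omega)$, choose the $R_k$ independently, with laws $\big(W_r(\sigma^k\omega)/G(f^kx,\sigma^k\omega)\big)_r$.

At each step the resulting system is a factor of the product of $(f,\mu)$ with an i.i.d. process, so it is ergodic. By (2.4), the mean of $\bar D(\omega_0)$ is less than $\chi/8$. Almost surely, therefore, all large radii are admissible. By (W2), the laws in step 3 have total mass one.

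**Lemma 4.2.** *The functions $w$ and $\log p_{\omega_0}(x)$ are $\hat\mu$-integrable, and $h(\hat\mu)+\int w\,d\hat\mu=P_\varphi(\mu)$.*

*Proof.* By construction,
$$\int G^{-1}\,d\hat\mu\le|I|e^{\|\varphi\|_\infty},\qquad-\int\log p_{\omega_0}\,d\hat\mu\le\log|I|.\tag{4.3}$$
List the admissible radii as $0=r_0<r_1<\cdots$. All other weights vanish, and $W_{r_{j+1}}\le C_1\theta^j$ by (W2). Hence $\sum_rW_r|\log W_r|$ is uniformly bounded. With (4.3), this shows that $w$ is integrable.

By conditional independence and the Abramov–Rokhlin formula,
$$\begin{aligned}h(\hat\mu)&=h(\mu)+H(\omega_0\mid x)+H(R_0\mid x,\omega)\\&=h(\mu)-\int\log p_{\omega_0}\,d\hat\mu-\int(w-\log G)\,d\hat\mu.\end{aligned}$$
Since $\log G=\varphi+\log p_{\omega_0}$, this is the claim. ∎

## 5. The renewal structure

Fix a large integer $L$. The conditions imposed on it below depend only on the data of §2, on $\theta$, and on upper bounds for $C_1$ and $\|\varphi\|_\infty$. In this section, constants denoted by $C$ are independent of $L$.

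A time $t$ is a **cut** of $(x,\omega,R)$ if it is a Pliss time and
$$R_k\le L+|k-t|\qquad\text{for all }k\in\mathbb Z.$$
Its *type* is the word $\omega_{[t-L,t+L]}$. Define
$$\Delta=R_0\cdot\mathbf 1\{R_0>L\text{ and }R_0-1\text{ is admissible}\}.$$

**Lemma 5.1.** *If $\nu$ is invariant on $Z$ and $\pi_*\nu$ is tame, then*
$$\nu(0\text{ is a cut})\ge\tfrac34-2\int\Delta\,d\nu.$$
*For large $L$, this probability is at least $1/2$ for every canonical lift.*

*Proof.* By (2.4), $\int\bar D(\omega_0)\,d\nu<\chi/8$. The maximal ergodic inequality, applied in both time directions, shows that $0$ is a Pliss time with probability at least $3/4$.

Suppose that $0$ is a Pliss time but not a cut. Then $R_k>L+|k|$ for some $k$. The radius $R_k-1$ is admissible at $k$, so the value of $\Delta$ at time $k$ exceeds $|k|$. This event has probability at most $\sum_k\nu(\Delta>|k|)\le2\int\Delta\,d\nu$.

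For a canonical lift, (4.2) and (4.3) give $\int\Delta\,d\hat\mu\le C\sum_{r>L}r\theta^r$. This is at most $1/8$ for large $L$. ∎

### The graph

Define a directed multigraph on the finite vertex set $I^{2L+1}$. Whenever $0<n$ are consecutive cuts of a marked orbit, the record
$$e=(\omega_{[-L,n+L]},R_{[0,n)})$$
is an edge of length $|e|=n$, from the type of $0$ to the type of $n$. We call the marked orbit a *witness* of $e$.

For $0\le k<n$ we have $R_k\le L+\min(k,n-k)$, so $[k-R_k,k+R_k]\subset[-L,n+L]$. Hence there are finitely many edges of each length, and the positive numbers
$$W(e)=\prod_{0\le k<n}W_{R_k}(\sigma^k\omega),\qquad Q(e)=W(e)\exp(-P|e|)$$
depend only on $e$. Along a path, lengths are added and weights are multiplied.

**Proposition 5.2.** *For large $L$, every bi-infinite path, with a chosen position of the time origin, is the record of exactly one marked orbit. The cuts of this orbit are exactly the junctions of the path.*

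*Proof.* The records agree on their overlaps, so they define a pair $(\omega,R)$. Let $\mathcal T$ be the set of junctions, and put $d_k=\operatorname{dist}(k,\mathcal T)$.

*Junctions satisfy the cut conditions.* We have $R_k\le L+d_k$. An interval that starts or ends at a junction is a union of whole blocks and one initial or final part of a block. Each of these pieces is light.

*No other time does.* Suppose a time $s$ strictly between consecutive junctions $t<t'$ satisfies the cut conditions. We show that $s$ is a cut of the witness of that edge, which is a contradiction.

The conditions within the block are the same for the witness. A longer interval with endpoint $s$ splits at $t$ or $t'$ into two light intervals. For $k\ge t'$, the radius of the witness is at most $L+k-t'\le L+k-s$. The case $k<t$ is symmetric.

*Realization.* On each block, let $(x_k)$ be the orbit of a witness. At a junction $t$, both $fx_{t-1}$ and $x_t$ lie in $[\sigma^t\omega]_L$. Since $L$ is admissible at $t$, their distance is at most $Ce^{-\chi L}$. Lemma 2.2 gives a point $y$ with
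$$d(f^ky,x_k)\le Ce^{-\chi(L+d_k)}.$$
On the other hand, (W3) gives $p_{\omega_k}(x_k)>e^{-\chi(L+d_k)/2}$. The functions $p_i$ are Lipschitz, so for large $L$ we have $p_{\omega_k}(f^ky)>0$ for every $k$. The weights $W_{R_k}(\sigma^k\omega)$ equal those of the witnesses and are positive. Thus $(y,\omega,R)\in Z$. Lemma 2.1 shows that $y$ is unique. ∎

For a vertex $u$, let $\mathcal L_u$ be the set of first-return loops at $u$. Take a probability vector on $\mathcal L_u$ with finite mean length. By Proposition 5.2, stationary concatenation of independent loops with this law defines an invariant *renewal measure* on $Z$. The loops can be recovered from the marked orbit.

Let $K\subset\mathcal L_u$ be finite and nonempty, and put $Q(K)=\sum_{\ell\in K}Q(\ell)$. Let $\nu_K$ be the renewal measure with loop probabilities $Q(\ell)/Q(K)$. The formulas of Abramov and Kac give
$$h(\nu_K)+\int w\,d\nu_K=P+\frac{\log Q(K)}{\mathbb E|\ell|}.\tag{5.1}$$
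Lemma 4.1 therefore implies
$$\sum_{\ell\in\mathcal L_u}Q(\ell)\le1.\tag{5.2}$$

Let $Z_u$ be the event that $0$ is a cut of type $u$. Say that $\hat\mu$ *visits* $u$ if $\hat\mu(Z_u)>0$. By Lemma 5.1, every canonical lift visits some vertex.

**Proposition 5.3.** *Let $\mu$ be a tame ergodic equilibrium state whose lift visits $u$. Then equality holds in (5.2), and $\hat\mu$ is the renewal measure with loop law $Q$. In particular, $\hat\mu$ visits every vertex in the strongly connected component of $u$.*

*Proof.* The first-return system on $Z_u$ is a stationary process of loops $(\ell_j)$, with finite mean length. Let $\bar h$ be its entropy. By Lemma 4.2 and the formulas of Abramov and Kac,
$$\bar h=-\mathbb E\log Q(\ell_0)<\infty.$$
By (5.2) and the Gibbs inequality,
$$\bar h\le H(\ell_0)\le-\mathbb E\log Q(\ell_0).$$
Both inequalities are therefore equalities. The first says that the loops are independent. The second says that their law is $Q$. The last assertion holds because every loop has positive weight. ∎

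Thus each strongly connected component is visited by the lift of at most one tame ergodic equilibrium state.

**Proposition 5.4.** *Assume (G), choose $(\chi,N)$ by Lemma 3.2, and take $L$ large. In the setting of Proposition 5.3, there is $s>0$ with*
$$\sum_{\ell\in\mathcal L_u}Q(\ell)e^{s|\ell|}<\infty.$$

*Proof.* Let $\mathcal C$ be the strongly connected component of $u$. Fix $v,v'\in\mathcal C$, and let $Q_n$ be the total $Q$-weight of the edges of length $n$ from $v$ to $v'$. We first show that $Q_n$ decays exponentially.

Fix shortest paths from $u$ to $v$ and from $v'$ to $u$, possibly empty. Let $n_0$ be their total length and $c$ the product of their $Q$-weights. Attaching them to the edges counted by $Q_n$ gives a finite set $K_n\subset\mathcal L_u$ with $Q(K_n)=cQ_n\le1$.

Suppose that $\frac1n\log Q_n\to0$ along a subsequence, and put $\nu_n=\nu_{K_n}$. By (5.1),
$$h(\nu_n)+\int w\,d\nu_n\to P.$$
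By Lemmas 4.1 and 3.2, $\pi_*\nu_n$ is tame for large $n$.

Set $\widetilde W_r=\theta^{-r/2}W_r$ when $r>L$ and $r-1$ is admissible, and $\widetilde W_r=W_r$ otherwise. By (4.2), Lemma 4.1 applies with $\kappa=C\theta^{L/2}$. It gives
$$h(\nu_n)+\int w\,d\nu_n+\tfrac12|\log\theta|\int\Delta\,d\nu_n\le P+C\theta^{L/2}.$$
If $L$ was chosen large enough, then $\int\Delta\,d\nu_n\le1/8$ for large $n$. By Lemma 5.1, cuts have $\nu_n$-frequency at least $1/2$. But by Proposition 5.2 their frequency is at most $(n_0+1)/(n+n_0)$. This contradiction proves the exponential decay.

Consequently the finite matrix
$$\mathsf M(s)_{vv'}=\sum_{e:v\to v'}Q(e)\exp(s|e|),\qquad v,v'\in\mathcal C,$$
has finite entries that are continuous near $s=0$. Let $\mathsf M'(s)$ be its restriction to $\mathcal C\setminus\{u\}$. Then
$$\sum_{\ell\in\mathcal L_u}Q(\ell)e^{s|\ell|}=\mathsf M(s)_{uu}+\sum_{k\ge0}\sum_{v,v'\ne u}\mathsf M(s)_{uv}\big(\mathsf M'(s)^k\big)_{vv'}\mathsf M(s)_{v'u}.$$
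This is finite at $s=0$. Every vertex of $\mathcal C\setminus\{u\}$ can be reached from $u$, and can reach $u$, without an intermediate visit to $u$. So every entry of $\sum_k\mathsf M'(0)^k$ is finite. Hence $\mathsf M'(0)$ has spectral radius less than one, and so does $\mathsf M'(s)$ for small $s$. ∎

### Heteroclinic orbits

Call a marked orbit *$u$-regular* if the following hold in both time directions:

- it has infinitely many cuts of type $u$;
- $|k|^{-1}\log p_{\omega_k}(f^kx)\to0$;
- the averages of $\bar D(\omega_k)$ converge to a number less than $\chi$.

If $\hat\mu$ visits $u$, then $\hat\mu$-almost every marked orbit is $u$-regular, by Lemma 4.2 and Birkhoff's theorem.

**Lemma 5.5.** *Let $(x_i,\omega^i,R^i)$ be $u_i$-regular for $i=1,2$, and let $y\in W^u(x_1)\cap W^s(x_2)$. Then $y$ has a marking with infinitely many negative cuts of type $u_1$ and infinitely many positive cuts of type $u_2$. In particular, there is a path from $u_1$ to $u_2$.*

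*Proof.* The orbits converge exponentially fast and the $p_i$ are Lipschitz. Regularity therefore gives $f^ky\in U_{\omega^1_k}$ for all sufficiently negative $k$, and $f^ky\in U_{\omega^2_k}$ for all sufficiently positive $k$.

Choose a cut $t_1\ll0$ of the first marked orbit and a cut $t_2\gg0$ of the second. Label $y$ by $\omega^1$ up to time $t_1+L$, by $\omega^2$ from time $t_2-L$ on, and by any valid labels in between.

Use the radii $R^1_k$ for $k\le t_1$ and $R^2_k$ for $k\ge t_2$. The labels in their windows are unchanged, so their weights are positive. At each of the finitely many remaining times, all large radii are admissible. By (W2), we can choose a radius of positive weight there.

Let $t\ll t_1$ be a cut of the first marked orbit. The inequalities $R_k\le L+|k-t|$ hold for $k\le t_1$ and for $k\ge t_2$. They also hold at the remaining times once $t$ is negative enough.

Intervals with endpoint $t$ that lie before $t_1$ are light. For $n>t_1$,
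$$\sum_{t\le j<n}(\bar D(\omega_j)-\chi)\le\sum_{t\le j<t_1}(\bar D(\omega_j^1)-\chi)+(t_2-t_1)\max\bar D.$$
The right side tends to $-\infty$ as $t\to-\infty$. So all sufficiently negative cuts of the first marked orbit are cuts of the new one. The positive side is symmetric. ∎

## 6. Proof of Theorem B

**Uniqueness and finiteness.** Given two related matched equilibrium states, choose $(\chi,N)$ so that both are tame. By Lemma 5.5, their lifts visit the same strongly connected component. By Proposition 5.3, they coincide.

Under (G), Lemma 3.2 gives existence and the statement about maximizing sequences. It also makes all equilibrium states tame simultaneously. The graph has finitely many vertices, so there are finitely many ergodic equilibrium states.

**The Bernoulli property.** Let $\mu$ and $u$ be as in Proposition 5.3. Write $Y_k=(\ell,j)$ if time $k$ is at position $j\in[0,|\ell|)$ of the loop $\ell$. Then $(Y_k)$ is a stationary irreducible Markov chain on a countable set. Its period is $p=\gcd\{|\ell|:\ell\in\mathcal L_u\}$.

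Suppose two trajectories $Y,Y'$ agree on $[-n,n]$. They share cuts $t\le-n$ and $t'>n$, and their labels agree on $[t,t']$. By Lemma 2.1, the corresponding points of $M$ satisfy
$$d(x(Y),x(Y'))\le Ce^{-\chi n}.\tag{6.1}$$

Condition on $j\equiv-1\pmod p$ at time zero, and let $\mu_0$ be the resulting law of $x$. Then $\mu=\frac1p\sum_{j=0}^{p-1}f_*^j\mu_0$. The chain $(Y_{pk})$ is stationary, irreducible and aperiodic, and it determines $Y$. Such a chain is Bernoulli, and factors of Bernoulli systems are Bernoulli [Or]. Hence $(f^p,\mu_0)$ is Bernoulli.

**Exponential mixing and the CLT.** Assume (G). The states $(\ell,|\ell|-1)$ all have the same transition law, so they form an atom for the chain $(Y_{pk})$. The return time to this atom is distributed as $|\ell|/p$, and it has an exponential moment by Proposition 5.4.

A stationary irreducible aperiodic chain with this property is geometrically ergodic [MT, Theorem 15.0.1]. Its strong mixing coefficients therefore decay exponentially [Br, §3].

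By (6.1), a Hölder observable $\phi$ is uniformly within $C\|\phi\|e^{-cm}$ of a function of $Y_{[-m,m]}$, where $c>0$ depends on the Hölder exponent. Approximate $\phi$ and $\psi\circ f^{pn}$ in this way, with $m=\lfloor pn/3\rfloor$. The two windows are at least $pn/3$ apart, which gives exponential mixing.

The CLT holds for bounded functionals of a stationary process whenever the strong mixing coefficients and the $L^1$ errors of approximation on the windows $[-m,m]$ are both summable [IL, §18.6]. Both conditions hold here.

**Analyticity.** Assume the hypotheses of part 3, and choose $(\chi,N)$ by Lemma 3.2. Let $V_r$ be given by (4.1). Let $m_r$ and $o_r$ be the infimum and the oscillation of $\psi$ on $[\omega]_{r^*}$. For complex $t$ with $|t|\le1$, put
$$V_r^t=V_re^{tm_r-o_r},\qquad W_r^t=V_r^t-V_{r-1}^t\quad(r\ge1),\qquad W_0^t=V_0^t=0.$$
Since $0\le m_r-m_{r-1}\le o_{r-1}-o_r$, we have $W_r^0\ge V_{r-1}^0(m_r-m_{r-1})\ge0$. Also
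$$W_r^t=W_r^0e^{tm_r}+V_{r-1}^0\big(e^{tm_r}-e^{tm_{r-1}}\big).$$
It follows that
$$|W_r^t-W_r^0|\le C|t|W_r^0.\tag{6.2}$$

For small real $t$, the functions $W^t_r$ form a weight system for $\varphi+t\psi$, with uniform constants. Indeed, (6.2) gives nonnegativity. Properties (W1)–(W3) follow from the construction, Lemma 2.1, and the bound $0\le t\psi(x)-tm_r+o_r\le2o_r$.

By (6.2), the set of positive weights does not depend on $t$. We may thus use the same $Z$, the same $L$ and the same graph for all small real $t$.

For such $t$, the potential $\varphi+t\psi$ satisfies (G), so it has a matched equilibrium state $\mu^t$. This measure is tame, because $P_\varphi(\mu^t)\ge P-2|t|\|\psi\|_\infty$. Lift it using $W^t$. All the measures $\mu^t$ are related, so by Lemma 5.5 and Proposition 5.3 their lifts visit a common vertex $u$. Therefore
$$\Psi\big(t,P(\varphi+t\psi)\big)=1,\qquad\text{where}\quad\Psi(t,s)=\sum_{\ell\in\mathcal L_u}W^t(\ell)e^{-s|\ell|}.$$

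By (6.2), $|W^t(\ell)|\le(1+C|t|)^{|\ell|}W^0(\ell)$. Proposition 5.4 then shows that $\Psi$ is holomorphic near $(0,P)$. Moreover $\partial_s\Psi(0,P)<0$. The implicit function theorem and continuity of the pressure give analyticity. ∎

## 7. Proof of Theorem A

Let $g\in\mathcal B$. By (B2), lifted centre-unstable leaves are Lipschitz graphs over $E^u_A$, and lifted centre-stable leaves are Lipschitz graphs over $E^s_A$. For $x,y\in\mathbb R^4$, the centre-unstable leaf of $x$ meets the centre-stable leaf of $y$ at leaf distance at most $C\|x-y\|$ from both points [CFT, Lemma 3.6]. In particular, in $\mathbb T^4$, any two sufficiently large leaf balls of opposite kinds intersect.

### 7.1. Growth of discs

**Lemma 7.1.** *Let $O$ be a nonempty open subset of a centre-unstable leaf, and let $R>0$. For all large $n$, the set $g^nO$ contains a leaf ball of radius $R$. The same holds for centre-stable leaves under $g^{-1}$.*

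*Proof.* Work in $\mathbb R^4$, with a lift of $g$ within distance $\varrho$ of $A$. Let $|v|_u$ be the Euclidean norm of the $E_A^u$-component of $v$, computed in an eigenbasis. There is $K=K(A)$ such that $|v|_u\le K\|v\|$, and such that the leaf distance between points $x,y$ of a centre-unstable leaf is at most $K|x-y|_u$. With $r=2K\varrho$, we have
$$|gx-gy|_u\ge3|x-y|_u-r.\tag{7.1}$$
Call the $|\cdot|_u$-diameter of a set its *width*. Let $B$ be the union of the lifts of the open ball of radius $\varrho_1=\varrho+Kr$ about $q'$.

Choose $s>0$ and then $\varrho$, both depending only on $A$, so that two conditions hold. First, a subset of a leaf of width at most $s$ meets at most one component of $B$. Second,
$$3(s/2-K\varrho_1)-r\ge s.$$

We claim that every leaf path of width at least $s$ has a compact subpath that avoids $B$ and whose image has width at least $s$. To see this, first shorten the path to width exactly $s$. If it meets a component of $B$, then some point of the path is at $|\cdot|_u$-distance at least $s/2$ from the centre of that component. Follow the path from this point until it first reaches the boundary of the component. In either case we obtain a subpath outside $B$ of width at least $s/2-K\varrho_1$. The claim follows from (7.1).

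We may assume that $O$ is connected. By (B4), the area of $g^nO$ tends to infinity. Since leaves are uniformly Lipschitz graphs, its width also tends to infinity. Repeated use of the claim and compactness give a point $y$, in some iterate of $O$, whose forward orbit avoids $B$.

By (B3), $g$ expands uniformly on the leaf balls of radius $Kr$ along this orbit. So some iterate of $O$ contains one of these balls, and hence contains the part of the leaf within $|\cdot|_u$-distance $r$ of its centre. The map $g$ sends leaves onto leaves. By (7.1), this radius at least doubles at every later step.

The argument for $g^{-1}$ is the same, with $\varrho$ multiplied by a constant depending on $A$. ∎

**Lemma 7.2.** *For every $p\ge1$, any two matched measures of $g^p$ are related.*

*Proof.* Let $f=g^p$ and let $\mu_1,\mu_2$ be matched. Choose $m$ with $\int\log(2\|Df^{-m}|_{E^{cu}}\|)\,d\mu_1<0$. Choose $\delta$ so that this norm varies by a factor less than $2$ on balls of radius $\delta$.

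The products $\Pi_n(x)$ from the proof of Lemma 3.1 decay exponentially on a set of positive $\mu_1$-measure. For $x$ in this set, the centre-unstable ball of radius $\delta/\sup_n\Pi_n(x)$ about $x$ lies in $W^u(x)$. Similarly, $W^s(x)$ contains a centre-stable ball for a set of $x$ of positive $\mu_2$-measure.

Given sets $X_i$ of full measure, shrink them to be $f$-invariant, and choose such points $x_i\in X_i$. By Lemma 7.1, the sets $W^u(f^nx_1)$ and $W^s(f^{-n}x_2)$ contain arbitrarily large leaf balls as $n\to\infty$. They therefore intersect. Thus $\mu_1\rightsquigarrow\mu_2$, and the other direction is symmetric. ∎

### 7.2. Parts 1–3

By Lemma 7.2 and Theorem B, there is at most one matched equilibrium state $\mu$. Suppose it exists.

For each $p$, the $g^p$-ergodic components of $\mu$ are matched equilibrium states for $(g^p,S_p\varphi)$. By the same results they coincide, so $\mu$ is ergodic for every power of $g$. Hence $\mu_0=\mu$ in Theorem B. Roots of Bernoulli automorphisms are Bernoulli [Or], so $(g,\mu)$ is Bernoulli.

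To prove full support, let $\hat\mu$ visit $u$. Let $X$ be an invariant set of full measure whose points have $u$-regular markings. By Lemma 5.5, every point of $W^u(x_1)\cap W^s(x_2)$ with $x_1,x_2\in X$ is coded by a bi-infinite sequence of loops at $u$. Every finite string of loops has positive probability. By (6.1), such a point lies in $\operatorname{supp}\mu$.

These points are dense. Indeed, by density of the leaves and compactness, for each $\delta>0$ all sufficiently large leaf balls are $\delta$-dense. The proof of Lemma 7.2 places arbitrarily large leaf balls in $W^u(x_1)$ and $W^s(x_2)$, for suitable $x_1,x_2\in X$. By the product structure, their intersections are $C\delta$-dense. This proves part 1.

Under (G), every ergodic equilibrium state is matched. Part 2 then follows from part 1, Theorem B and Lemma 7.2. Exponential mixing passes from $g^p$ to $g$ by applying it to $\psi\circ g^j$ for $0\le j<p$. The CLT passes to $g$ by applying it to $S_p\phi$.

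If (G) fails, there is a maximizing sequence of unmatched ergodic measures. By semicontinuity of $\lambda_E$ and $\lambda_F$, it cannot converge to a matched measure. This proves part 3.

### 7.3. Part 4

We recall the notation of [CFT, §4]. The deformation has radius $\rho$. Let $\lambda_{cs}>1$ and $\lambda_s<1$ be the suprema of $\|Dg|_{E^{cs}}\|$ on $\mathbb T^4$ and outside $B(q,\rho)$. Let $\lambda_{cu}<1$ and $\lambda_u>1$ be the infima of $\|(Dg|_{E^{cu}})^{-1}\|^{-1}$ on $\mathbb T^4$ and outside $B(q',\rho)$. Put
$$\lambda=\max\{\lambda_{cs},\lambda_{cu}^{-1}\},\qquad\gamma=\max\Big\{\frac{\log\lambda_{cs}}{\log(\lambda_{cs}/\lambda_s)},\frac{\log\lambda_{cu}}{\log(\lambda_{cu}/\lambda_u)}\Big\},$$
$$\mathsf h(r)=6\log\lambda+r\big(h_{\rm top}(A)+\log L_A\big)+H_2(2r).$$
Here $L_A\ge1$ is an orbit-counting constant for $A$, and $H_2(r)=-r\log r-(1-r)\log(1-r)$. Then
$$\Phi(\varphi;g)=\mathsf h(\gamma)+(1-\gamma)\sup_{\mathcal Q}\varphi+\gamma\sup\varphi+\operatorname{Var}(\varphi,1500\rho).$$
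The set $\mathcal Q$ is a union of two larger balls containing $B(q,\rho)\cup B(q',\rho)$, and $\operatorname{Var}$ is the modulus of continuity.

We use the following consequence of [CFT, Theorem 3.3 and Lemmas 3.5 and 6.11], applied to the zero potential: an ergodic measure that gives mass at least $1-\gamma$ to $B(q,\rho)$ or to $B(q',\rho)$ has entropy at most $\mathsf h(\gamma)$.

**The inequality implies (G).** Let $\mu$ be ergodic with $\lambda_E(\mu)\ge0$, and put $m=\mu(B(q,\rho))$. Then
$$0\le m\log\lambda_{cs}+(1-m)\log\lambda_s,$$
so $m\ge1-\gamma$. If instead $\lambda_F(\mu)\le0$, the same holds at $q'$. Consequently
$$P^\perp(\varphi)\le\mathsf h(\gamma)+(1-\gamma)\sup_{B(q,\rho)\cup B(q',\rho)}\varphi+\gamma\sup\varphi\le\Phi(\varphi;g).$$
The middle expression is itself an explicit criterion for (G). It uses smaller balls than $\Phi$ and has no variation term.

**The improvement is strict.** The Bonatti–Viana construction creates a hyperbolic fixed point $q_1\in B(q,\rho)$ of stable index two, which persists under perturbation. Let $\varphi_t=-t\,d(\cdot,q_1)$.

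Unmatched ergodic measures cannot accumulate on the matched measure $\delta_{q_1}$. So there is $c>0$ such that all of them satisfy $\int d(\cdot,q_1)\,d\mu\ge c$. For large $t$,
$$P^\perp(\varphi_t)\le h_{\rm top}(g)-ct<0\le P(\varphi_t),$$
and (G) holds.

Let $\mu_t$ be the equilibrium state. Since $t\int d(\cdot,q_1)\,d\mu_t\le h_{\rm top}(g)$, we have $\mu_t\to\delta_{q_1}$. Apply Lemma 3.1 with a partition whose boundary avoids $q_1$. It gives $h(\mu_t)\to0$, and hence $P(\varphi_t)\to0$.

Fix $t$ so large that $P(\varphi_t)<6\log\lambda$. If $\varphi'$ is cohomologous to $\varphi_t+c'$, then $\varphi'(q_1)=c'$. Therefore
$$\Phi(\varphi';g)\ge6\log\lambda+c'>P(\varphi').$$
This completes the proof of Theorem A. ∎
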